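# A short construction of ancient Ricci flows of bounded girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourni, Buttsworth, Lafuente and Langford constructed, for each $n\ge3$, an $O(2)\times O(n-1)$-invariant ancient Ricci flow on $S^n$ with positive curvature operator and bounded girth, whose backward limits are a flat cylinder and a cigar plane. We give a short proof of their theorem. It replaces their analysis of the evolution of the curvatures and their gradients by scalar inequalities for the warping functions and their first derivatives. These inequalities determine the whole metric up to a factor $1+O(1/|t|)$, so the backward limits can be read off.

## 1. Introduction

An $O(2)\times O(n-1)$-invariant metric on $S^n\subset\mathbb R^2\times\mathbb R^{n-1}$ has the form
$$g=ds^2+\psi^2d\theta^2+\varphi^2g_{S^{n-2}},\qquad 0\le s\le \ell .$$
The circle $\{s=0\}$, where $\varphi=0$, is the *waist*. The $(n-2)$-sphere $\{s=\ell\}$, where $\psi=0$, is the *tip*. We write $\sigma=\ell-s$ for the distance to the tip.

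The *cigar* is the steady soliton $g_{\rm cigar}=d\sigma^2+\tanh^2\!\sigma\,d\theta^2$ on $\mathbb R^2$, and $S^1$ denotes the circle of length $2\pi$. As in [BBLL, §2.1], the *girth* is the infimum, over degree-one sweepouts of $S^n$ by loops, of the largest value of $\sqrt{2\,\mathrm{Energy}}$. For a loop of constant speed, this last quantity is its length.

**Theorem.** *For each $n\ge3$ there is an $O(2)\times O(n-1)$-invariant Ricci flow $g(t)$, $t\in(-\infty,0)$, on $S^n$ with the following properties.*

**(a)** *The curvature operator is positive and the girth is at most $2\pi$.*

**(b)** *Let $t_j\to-\infty$ and $x_j\in S^n$. A subsequence of the pointed flows $(S^n,g(t_j+t),x_j)$ converges smoothly. If $\sigma(x_j,t_j)\to\infty$, the limit is the static flat cylinder $S^1\times\mathbb R^{n-1}$. If $\sigma(x_j,t_j)$ is bounded, it is the steady soliton $(\mathbb R^2,g_{\rm cigar})\times\mathbb R^{n-2}$.*

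**(c)** *There is $C=C(n)$ such that, at all points and times,*
$$\Big(1-\frac C{|t|}\Big)\tanh\sigma\le\psi\le\tanh\sigma,\qquad \Big(1-\frac C{|t|}\Big)s\le\varphi\le s,$$
$$2|t|\le\ell\le2|t|+C\log(2+|t|).$$

### Previous work

Parts (a) and (b) are the main theorem of Bourni, Buttsworth, Lafuente and Langford [BBLL, Theorem 1.1], including the fact that the cylinder and the cigar have the same scale. To our knowledge, theirs is the only previous proof.

Its core is that an ordering of the four sectional curvatures, and the monotonicity of each in $s$, are preserved by the flow. This requires maximum principles for two coupled systems whose coefficients blow up at the singular orbits. The limit at the tip is then identified by a splitting argument and the classification of two-dimensional ancient flows. Its scale is found by a separate comparison of length and area.

### What is new

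The proof below is new, and so is (c). For comparison, the bounds recorded in [BBLL, §4] for large $|t|$ are $2|t|\le\ell\le 8(n-1)|t|$ and a logarithmic lower bound for the radius of the tip.

The proof rests on three inequalities:
$$1-\psi\le5e^{-\sigma/(2n)},\qquad \varphi_s\ge\psi,\qquad 0\le 1-\psi^2+\psi_s\le\frac{40n}{\ell}.$$
Each is proved by examining an interior minimum of a scalar function, so no analysis at the singular orbits is needed. The third says that $\psi$ almost solves the cigar equation $\psi_\sigma=1-\psi^2$.

We use no ordering or monotonicity of sectional curvatures, no splitting or classification theorem, and no result of [BBLL]. We do not address uniqueness, and so do not claim that our flow is isometric to theirs.

We keep the familiar scheme of taking a limit of very old flows [Per, BLT, BBLL]. As in [BBLL], the curvature is bounded by the Harnack inequality. Maximum principles for the slope of a warping function were used by Angenent and Knopf [AK]. The definite speed at which a cigar-like tip moves is also exploited in [Lai, BBLL].

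### Standard facts

We use the following general results. The first three concern Ricci flow on a closed $n$-manifold.

* **(F1)** [H1, H2, BW] The condition $\mathrm{Rm}>0$ is preserved. Such a flow shrinks to a round point in finite time; in particular its volume tends to $0$.
* **(F2)** (Strong maximum principle [H2, §8].) If $\mathrm{Rm}\ge0$, then for each $t_0$ the rank of $\mathrm{Rm}$ is constant in space and time on some interval $(t_0,t_0+\varepsilon)$.
* **(F3)** (Harnack inequality [H3].) If $\mathrm{Rm}\ge0$ on $[\alpha,0)$ and $\alpha<t_1<t_2<0$, then
$$R(x,t_1)\le\frac{t_2-\alpha}{t_1-\alpha}\exp\Big(\frac{\operatorname{dist}_{t_1}(x,y)^2}{2(t_2-t_1)}\Big)R(y,t_2).$$
* **(F4)** A curvature bound on a time interval bounds every $|\nabla^i\mathrm{Rm}|$ away from the initial time [Shi]. Complete pointed flows with uniformly bounded curvature subconverge smoothly to a complete flow, provided the unit balls about the base points at time $0$ have volume bounded below [CGT, H4]. A complete flow of bounded curvature is determined by its initial metric [CZ].

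## 2. Setup

Put $m=n-2\ge1$. The letter $C$ denotes constants depending only on $n$.

### Invariant metrics

We recall the standard description of doubly warped metrics [Pet]. Write points of $S^n$ as $(e^{i\theta}\cos r,\ \omega\sin r)$ with $r\in[0,\frac\pi2]$ and $\omega\in S^m$. The invariant metrics are exactly
$$g=\chi(r)^2dr^2+\psi(r)^2d\theta^2+\varphi(r)^2g_{S^m},\qquad ds=\chi\,dr,$$
where the smooth functions $\chi,\psi,\varphi$ satisfy two conditions:

* they have the same signs, and the same parities at $0$ and $\frac\pi2$, as $1,\cos r,\sin r$ respectively;
* $\varphi_s=1$ at the waist and $\psi_s=-1$ at the tip.

Within this class, smooth convergence of $(\chi,\psi,\varphi)$ implies smooth convergence of the metrics on $S^n$.

The $r$-curves are geodesics, and the natural orthonormal frame is parallel along them. In this frame the curvature operator is diagonal, with entries
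$$K=-\frac{\psi_{ss}}\psi,\qquad K_1=-\frac{\varphi_{ss}}\varphi,\qquad K_2=-\frac{\psi_s\varphi_s}{\psi\varphi},\qquad L=\frac{1-\varphi_s^2}{\varphi^2},$$
of multiplicities $1,m,m,\binom m2$. By l'Hôpital's rule, $K_2=K$ and $L=K_1$ at the waist, and $K_1=K_2$ at the tip.

### Evolution equations

Set $a=\psi_s/\psi$ and $b=\varphi_s/\varphi$. Time derivatives are always taken at fixed $r$. The Ricci flow is
$$\chi_t=-(K+mK_1)\chi,\qquad \psi_t=\psi_{ss}+mb\psi_s,\qquad \varphi_t=\varphi_{ss}+a\varphi_s-(m-1)L\varphi. \tag{1}$$
The first equation gives $(f_s)_t=(f_t)_s+(K+mK_1)f_s$ for any $f$. We also have
$$a_s=-K-a^2,\qquad b_s=-K_1-b^2,\qquad (L\varphi)_s=-2b\varphi_{ss}-L\varphi_s,$$
and $K\psi_s=-a\psi_{ss}$, $K_1\varphi_s=-b\varphi_{ss}$. Differentiating (1) therefore yields
$$(\psi_s)_t=\psi_{sss}+(mb-a)\psi_{ss}-mb^2\psi_s, \tag{2}$$
$$(\varphi_s)_t=\varphi_{sss}+\big(a+(m-2)b\big)\varphi_{ss}-a^2\varphi_s+(m-1)L\varphi_s. \tag{3}$$

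### The approximating flows

For an integer $k\ge1$, take
$$\chi=k,\qquad \psi=\tanh(k\cos r),\qquad \varphi=\coth k\int_0^s\psi\,ds .$$
These functions define a smooth invariant metric with $s=kr$ and $\ell=k\pi/2$. We have $\psi_s=-(1-\psi^2)\sin r$, so
$$K=(1-\psi^2)\Big(2\sin^2r+\frac{\cos r}{k\psi}\Big),\qquad K_1=K_2=-\frac{\psi_s\coth k}{\varphi},\qquad L=\frac{1-\psi^2\coth^2k}{\varphi^2}.$$
All four are positive on $(0,\frac\pi2]$, and at the waist they all equal $K>0$.

By (F1), the Ricci flow $g_k(t)$ starting from this metric has $\mathrm{Rm}>0$. It is invariant by uniqueness. Translate time so that its maximal interval is $[\alpha_k,0)$.

Along this flow $\psi$ and $\varphi$ are concave in $s$. Also $\psi_t=-(K+mK_2)\psi\le0$, so $\psi\le1$. Concavity and the boundary conditions give
$$0\le-\psi_s\le\min\{1,1/\sigma\},\qquad 0\le\varphi_s\le1,\qquad 0\le b\le 1/s. \tag{4}$$
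Moreover $s_t\le0$, and
$$-\sigma_t=\int_s^\ell(K+mK_1)\,ds\ \ge\int_s^\ell K\psi\,ds=1+\psi_s .$$
Thus the tip moves inward at a definite speed:
$$-\ell'\ge1,\qquad\text{and}\qquad -\sigma_t\ge\tfrac12\ \text{ wherever }\sigma\ge2. \tag{5}$$

## 3. The estimates

Fix $k$ and work on the flow $g_k$, writing $\alpha=\alpha_k$.

We use the maximum principle in the following form. Let $F$ be smooth on $[0,\frac\pi2]\times[\alpha,0)$ and nonnegative at $t=\alpha$. Suppose $F$ is negative somewhere at a time $t_1$. Minimizing $e^{-t}F$ over $[0,\frac\pi2]\times[\alpha,t_1]$ gives a *bad point*: a spatial minimum of $F$ at which $F<0$ and $F_t<0$. If a bad point lies on neither the waist nor the tip, then at that point
$$F_t-F_{ss}-\beta F_s<0\qquad\text{for every }\beta\in\mathbb R. \tag{6}$$
To prove $F\ge0$, it suffices to exclude bad points.

**Lemma 1.** $\;1-\psi\le5e^{-\sigma/(2n)}$.

*Proof.* Let $c=\frac1{2n}\le\frac16$ and $w=4e^{-c\ell}\cosh\big(c(s-1)\big)$. Then
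$$2e^{-c(\sigma+1)}\le w\le 5e^{-c\sigma},$$
so it suffices to show that $F=w+\psi-1\ge0$.

Wherever $\sigma\le2$ we have $w\ge2e^{-1/2}>1$, so $F>0$. At $t=\alpha$ we have $k\cos r=k\sin(\sigma/k)\ge\sigma/2$, so $1-\psi\le2e^{-\sigma}\le w$ for $\sigma\ge2$. Hence $F\ge0$ initially.

A bad point has $\sigma>2$. It is not on the waist, because $F_s=w_s<0$ there. Put $T=\tanh(c(s-1))$, so that $T\le\min\{1,cs\}$. At the bad point, (4), (5) and $s_t\le0$ give
$$w_t=c(-\ell'+Ts_t)w\ge-c\,\sigma_tw\ge\tfrac c2w,\qquad w_{ss}=c^2w,\qquad bw_s=bcTw\le c^2w .$$
By the equation for $\psi$ in (1),
$$F_t-F_{ss}-mbF_s\ge\big(\tfrac c2-(n-1)c^2\big)w>0 .$$
This contradicts (6). ∎

**Lemma 2.** $\;\varphi_s\ge\psi$.

*Proof.* The function $F=\varphi_s-\psi$ is nonnegative initially. It equals $1-\psi\ge0$ at the waist and $0$ at the tip. By (1) and (3),
$$F_t-F_{ss}-\big(a+(m-2)b\big)F_s=-a^2F+(m-1)L\varphi_s-2b\psi_s .$$
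Where $F<0$, each term on the right is nonnegative. So there is no bad point. ∎

**Lemma 3.** $\;\big(1-\frac{40n}\ell\big)\tanh\sigma\le\psi\le\tanh\sigma$.

*Proof.* We first show that $E=1-\psi^2+\psi_s$ satisfies $0\le E\le40n/\ell$.

By (1), $(\psi^2)_t=(\psi^2)_{ss}+(mb-a)(\psi^2)_s$. Together with (2) and (4), this gives
$$E_t-E_{ss}-(mb-a)E_s=-mb^2\psi_s\in[0,\,m/s^2]. \tag{7}$$
At $t=\alpha$,
$$0\le E=\frac{1-\sin r}{\cosh^2(k\cos r)}\le\frac{\cos r}{\cosh^2(k\cos r)}\le\frac1k=\frac\pi{2\ell}.$$
At all times, $E=1-\psi^2\ge0$ at the waist and $E=0$ at the tip. By (7), $E$ has no bad point, so $E\ge0$.

Next let $F=40n/\ell-E$, which is positive initially and at the tip. Where $s\le\ell/2$, Lemma 1 gives
$$E\le2(1-\psi)\le10e^{-\ell/(4n)}\le40n/\ell .$$
So a bad point of $F$ has $\ell/2<s<\ell$. There, (5) and (7) give
$$F_t-F_{ss}-(mb-a)F_s\ge\frac{40n-4m}{\ell^2}>0,$$
contradicting (6). Hence $E\le40n/\ell$.

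Finally, fix $t$ and regard $\delta=\tanh\sigma-\psi$ as a function of $\sigma$. It solves
$$\delta_\sigma=E-(\psi+\tanh\sigma)\,\delta,\qquad\delta(0)=0 .$$
Since $E\ge0$, we get $\delta\ge0$. Therefore
$$(\delta\cosh\sigma)_\sigma=(E-\psi\delta)\cosh\sigma\le\frac{40n}\ell\cosh\sigma ,$$
and integration gives $\delta\le\frac{40n}\ell\tanh\sigma$. ∎

The decay of volume relates $\ell$ to the remaining lifetime $|t|$.

**Lemma 4.** $\;\big(1-\frac{10n}\ell\big)s\le\varphi\le s\;$ *and* $\;2|t|\le\ell\le2|t|+C\log(2+|t|)$.

*Proof.* Let $\Phi(t)=\max\varphi$ be the radius of the tip, and define $\rho(t)>0$ by
$$\rho^{m+1}=(m+1)\int_0^\ell\psi\varphi^m\,ds .$$
This is a constant multiple of the volume, so $\rho\to0$ as $t\to0$ by (F1).

By Lemma 2, $\psi\le\varphi_s$ and $\varphi\ge\int_0^s\psi$. Inserting these into the integral gives $\rho\le\Phi$ and $\rho\ge\int_0^\ell\psi\,ds$, respectively. With Lemma 1 and $\varphi_s\le1$, we obtain
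$$\ell-10n\le\rho\le\Phi\le\ell. \tag{8}$$
The bounds on $\varphi$ follow, since concavity gives $s\Phi/\ell\le\varphi\le s$.

The evolution of volume reads $-\rho^m\rho'=\int_0^\ell R\,\psi\varphi^m\,ds$. Since $R=2K+2m(K_1+K_2)+m(m-1)L$,
$$R\,\psi\varphi^m=-2(\psi_s\varphi^m)_s-2m\,\varphi_{ss}\psi\varphi^{m-1}+m(m-1)(1-\varphi_s^2)\psi\varphi^{m-2}.$$
The first term integrates to $2\Phi^m$. The second lies between $0$ and $-2m\Phi^{m-1}\varphi_{ss}$. By Lemma 2, the third lies between $0$ and $m(\varphi^{m-1})_s$. Hence
$$2\Phi^m\le-\rho^m\rho'\le2\Phi^m+3m\Phi^{m-1}. \tag{9}$$

By (8) and (9), $-\rho'\ge2$, so $\ell\ge\rho\ge2|t|$. Whenever $\rho\ge1$, they also give
$$-\rho'\le2+\frac C\rho\le2+\frac{2C}{1+|t|}.$$
Integrating up to the time at which $\rho=1$ yields $\rho\le1+2|t|+2C\log(1+|t|)$, which is trivially true when $\rho\le 1$ as well. Now use $\ell\le\rho+10n$. ∎

By Lemmas 3 and 4, every $g_k$ satisfies (c) on $[\alpha_k,0)$, with $C$ independent of $k$. Since $\ell(\alpha_k)=k\pi/2$, the upper bound for $\ell$ shows that $\alpha_k\to-\infty$.

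## 4. Proof of the theorem

### Step 1. Curvature bounds

The scalar curvature satisfies $R_t\ge\Delta R+\frac2nR^2$, and $g_k$ exists until time $0$. Hence $\min R(\cdot,t)\le n/(2|t|)$. Every point is within distance $\ell$ of the waist, so the diameter is at most $2\ell+\pi$.

Apply (F3) with $t_1=t$, $t_2=t/2$, and $y$ a minimum point of $R(\cdot,t/2)$. For $\alpha_k/2\le t<0$ this gives
$$\max R(\cdot,t)\le\frac{2n}{|t|}\exp\Big(\frac{(2\ell(t)+\pi)^2}{|t|}\Big).$$
By Lemma 4, positivity of curvature and (F4), each $|\nabla^i\mathrm{Rm}|$ is bounded on each compact interval $I\subset(-\infty,0)$, uniformly for large $k$.

### Step 2. The limit

Reparametrize $r$, independently of time, so that for each $k$ the function $\chi(\cdot,-1)$ is the constant $2\ell(-1)/\pi$. By the parity conditions, this is pullback by an equivariant diffeomorphism of $S^n$. By Lemma 4, the constant lies between $4/\pi$ and $C$.

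Fix a compact interval $I\subset(-\infty,0)$ containing $-1$. The following bounds hold on $I$, uniformly for large $k$.

* The sectional curvatures above are components of $\mathrm{Rm}$ in a parallel frame. So all their $s$-derivatives are bounded.
* By (4), Lemma 4 and the equations $\psi_{ss}=-K\psi$, $\varphi_{ss}=-K_1\varphi$, the functions $\psi,\varphi$ and all their $s$-derivatives are bounded.
* We have $\partial_t\partial_r^i\log\chi=-\partial_r^i(K+mK_1)$. As $\partial_r=\chi\partial_s$, the right side is a polynomial in $s$-derivatives of curvatures and $r$-derivatives of $\chi$ of order less than $i$. Integration from $t=-1$ and induction on $i\ge0$ bound every $\partial_r^i\log\chi$.

Thus $\log\chi,\psi,\varphi$ and all their $r$-derivatives are bounded. By (1), they are also uniformly Lipschitz in $t$. By Arzelà–Ascoli, a subsequence converges with all $r$-derivatives, locally uniformly in $t\in(-\infty,0)$.

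The parity and boundary conditions pass to the limit. The limits $\psi,\varphi$ are nonnegative and monotone, with $\psi_s=-1$ at the tip and $\varphi_s=1$ at the waist. So $\psi$ vanishes only at the tip and $\varphi$ only at the waist.

The subsequence therefore converges smoothly to an invariant ancient Ricci flow $g(t)$ on $S^n$. It satisfies $\mathrm{Rm}\ge0$, $\varphi_s\ge\psi$, and (c).

### Step 3. Proof of (a)

At the tip, $\psi=\sigma-\frac16K\sigma^3+O(\sigma^5)$, so $\psi\le\tanh\sigma$ gives $K\ge2$ there. Also, at the tip,
$$K_1=K_2=\frac1\Phi\lim_{\sigma\to0}\frac{\varphi_s}{\psi}\ge\frac1\Phi,\qquad L=\frac1{\Phi^2}.$$
So $\mathrm{Rm}$ has full rank at the tip at every time. By (F2), $\mathrm{Rm}>0$ everywhere just after any given time. By (F1), $\mathrm{Rm}>0$ at all times.

The $SO(2)$-orbits form the standard sweepout of $S^n$, whose induced map is the identity and so has degree one. They have constant speed and length $2\pi\psi\le2\pi$. Hence the girth is at most $2\pi$.

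### Step 4. Proof of (b)

Write $\sigma_j=\sigma(x_j,t_j)$ and $\ell_j=\ell(t_j)\to\infty$. After passing to a subsequence, $\sigma_j$ either tends to infinity or converges.

*Case 1: $\sigma_j\to\infty$.* By (c), on the region $\{\sigma>\sigma_j/2\}$ the metric $g(t_j)$ agrees up to a factor $1+o(1)$ with
$$d\theta^2+\big(ds^2+s^2g_{S^m}\big).$$
This is the product of $S^1$ and a Euclidean ball in $\mathbb R^{n-1}$.

*Case 2: $\sigma_j$ converges.* By (c), on the region $\{\sigma<\sqrt{\ell_j}\}$ the metric $g(t_j)$ agrees up to a factor $1+o(1)$ with
$$\big(d\sigma^2+\tanh^2\!\sigma\,d\theta^2\big)+\ell_j^2\,g_{S^m}.$$
This is the product of a ball in the cigar and a round sphere of radius $\ell_j\to\infty$.

In both cases, the distance from $x_j$ to the boundary of the region tends to infinity. So $(S^n,g(t_j),x_j)$ converges in the pointed Lipschitz sense to $S^1\times\mathbb R^{n-1}$ in Case 1, and to $(\mathbb R^2,g_{\rm cigar})\times\mathbb R^{n-2}$ in Case 2. In particular, the unit balls about $x_j$ have volume bounded below.

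Taking $x=y$ and $\alpha\to-\infty$ in (F3) gives $R(\cdot,t)\le R(\cdot,-1)$ for $t\le-1$. So the curvature of $g$ is bounded on $(-\infty,-1]$. By (F4), the flows $(S^n,g(t_j+t),x_j)$ subconverge smoothly to a complete flow $g_\infty(t)$, $t\in\mathbb R$, of bounded curvature. By uniqueness of pointed limits, $g_\infty(0)$ is isometric to the model just found.

For each fixed $t$, the curvature bound makes $g(t_j+t)$ and $g(t_j)$ uniformly equivalent. So $\sigma(x_j,t_j+t)$ tends to infinity in Case 1 and is bounded in Case 2. The same argument then shows that every slice $g_\infty(t)$ is isometric to the same model. By the uniqueness statement in (F4), $g_\infty$ is the static cylinder in Case 1 and the cigar soliton times $\mathbb R^{n-2}$ in Case 2. ∎
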